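\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\setlist[enumerate]{leftmargin=2.2em,itemsep=1pt,label=\textup{(\arabic*)}}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\N}{\mathbb N}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Prov}{\mathrm{Pr}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GLS}{\mathrm{GLS}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HCI}{\mathrm{HCI}}
\newcommand{\HCE}{\mathrm{HCE}}
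\newcommand{\HCB}{\mathrm{HCB}}
\newcommand{\lI}{\lambda\mathsf I}
\newcommand{\lE}{\lambda\mathsf E}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\pand}{\curlywedge}
\newcommand{\por}{\curlyvee}
\newcommand{\pneg}{{\sim}}
\newcommand{\bang}{{\textnormal{\sffamily\bfseries !}}}
\newcommand{\quest}{{\textnormal{\sffamily\bfseries ?}}}
\newcommand{\inj}{\mathrm{in}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\test}{\mathrm{test}}
\newcommand{\eqb}{=_\beta}
\newcommand{\red}{\twoheadrightarrow}

\title{Realizability by $\lambda$-terms: completeness\\
of intuitionistic logic and of the logic\\ of problems and propositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rose showed that Kleene realizability validates more formulas than
intuitionistic logic. We prove that this does not happen when programs are
closed terms of the untyped $\lambda$-calculus instead of numbers of
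algorithms. With the usual clauses for all connectives, and with falsity
interpreted by the empty set, a propositional formula has a uniform realizer
if and only if it is intuitionistically derivable. Three values of the
variables suffice. We then turn to the arithmetical semantics of problems and
propositions introduced by Onoprienko and Vereshchagin, in which the
solutions of the problem $\bang A$ are formal proofs of $A$. We prove that,
with $\lambda$-terms as solutions, their calculi $\HCI$ and $\HCE$ are
complete in the whole two-sorted language. This extends both of Solovay's
theorems from propositions to problems. It follows that both calculi are
decidable, that the modality-free fragment of $\HCE$ is intuitionistic logic,
and that the calculus $\HCB$ with a quantifier over problems is conservative
over $\HCI$ on clean quantifier-free formulas.
\end{abstract}

\tableofcontents

\section{Introduction}

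Kolmogorov~\cite{Kolm32} proposed to read a propositional formula as a scheme
of problems, and to accept the formula if the scheme can be solved whatever
problems are put for its variables. Kleene realizability~\cite{Kleene45}
makes this reading exact. A problem is a set of numbers, and a solution of an
implication is the number of an algorithm that turns solutions of the premise
into solutions of the conclusion. Kleene conjectured that the resulting logic
is the intuitionistic calculus $\Int$, and Rose~\cite{Rose53} refuted the
conjecture. Later counterexamples and attempts to describe the logic are
surveyed in~\cite{Plisko09}. Medvedev's finite problems~\cite{Medvedev62}
also give more than $\Int$; their logic is not even computably
enumerable~\cite{AK26,Pawlowski26}. The completeness theorems known to us
for semantics of this kind either omit a connective, or allow falsity to have
solutions, or add further structure to the notion of a problem
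(\S\ref{sec:related}).

The same obstacle appears when problems and propositions are treated
together. Onoprienko and Vereshchagin~\cite{OV} gave an arithmetical
semantics to the two-sorted language of Melikhov's logic
$\HC$~\cite{Melikhov24}. In it the problem $\bang A$ asks for a proof of $A$
in Peano arithmetic, the proposition $\quest\varphi$ says that $\varphi$ has
a solution, and the connectives on problems are Kleene's. They built two
sound calculi: $\HCI$ for provable validity and $\HCE$ for validity in the
standard model. On propositions these calculi are complete by Solovay's
theorems. On problems $\HCI$ is incomplete because of Rose's formula, and the
search for a complete calculus heads their list of open questions.

In the present paper we show that the source of incompleteness is the
representation of programs by numbers. Rose's formula is
\[
  \rho:=\bigl((\pneg\pneg\theta\to\theta)\to(\pneg\pneg\theta\por\pneg\theta)\bigr)
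  \to(\pneg\pneg\theta\por\pneg\theta),\qquad \theta:=\pneg\beta\por\pneg\gamma .
\]
Its realizer runs the program received for the premise on two inputs in
parallel, since either run may diverge. This is possible if one has the
number of the program. A $\lambda$-term can compute every computable function
on numerals, but a term received as an argument can only be applied, and a
call that diverges cannot be interrupted. We therefore keep the clauses of
realizability and take closed $\lambda$-terms as solutions. We prove two
theorems.

The first says that \emph{Kleene's conjecture is true for the
$\lambda$-calculus}: a formula is uniformly realizable by a closed
$\lambda$-term if and only if it is derivable in $\Int$
(Theorem~\ref{th:int}). All connectives are present, the false problem is
empty, and no oracles or additional constants are used. The same logic is
obtained if, as in Kleene's own setting, the variables are replaced by
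arithmetical formulas (Corollary~\ref{cor:kleene}).

The second says that, with $\lambda$-terms as solutions, \emph{the calculi
$\HCI$ and $\HCE$ are complete for formulas of both sorts}
(Theorem~\ref{th:main}). No axiom has to be added. So the joint logic of
problems and propositions, with the modalities read literally, has a complete
and decidable axiomatization. We do not describe the logics of numerical
realizability. The theorem does, however, answer questions of~\cite{OV} about
the calculi themselves, which do not mention $\lambda$-terms
(\S\ref{sec:cons}).

Both theorems come from one construction. Given a Kripke countermodel and an
alleged realizer, we run the realizer on unspecified arguments. Whenever it
calls an argument prematurely, we specify that argument a little further and
move up the model. The main difficulty is that a pure $\lambda$-term cannot
check that its input is a pair or an injection, so the realizer can cheat
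with ill-formed data. Lemma~\ref{lem:pad} takes care of this. For the second
theorem the movement along the model drives a Solovay function.

The plan is as follows. The calculi are recalled in \S\ref{sec:lang}, and the
facts about $\lambda$-terms are collected in \S\ref{sec:lambda}. The
semantics and its soundness occupy \S\ref{sec:sem}. The two theorems are
proved in \S\ref{sec:int} and \S\ref{sec:compl}, and their consequences in
\S\ref{sec:cons}. Earlier work is discussed in \S\ref{sec:related} and open
questions in \S\ref{sec:open}. Two routine verifications are deferred to the
appendix.

\section{Language and notation}\label{sec:lang}

We use the notation of~\cite{OV}. Propositions $A$ and problems $\varphi$ are
given by the grammar
\begin{align*}
  A&::=A_i\mid\bot\mid A\wedge A\mid A\vee A\mid A\supset A\mid\quest\varphi,\\
  \varphi&::=\alpha_i\mid\varnothing\mid\varphi\pand\varphi\mid
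     \varphi\por\varphi\mid\varphi\to\varphi\mid\bang A .
\end{align*}
The abbreviations are $\neg A:=A\supset\bot$,
$\pneg\varphi:=\varphi\to\varnothing$ and $\square A:=\quest\bang A$; the two
equivalences are written $\equiv$ and $\leftrightarrow$. A problem is
\emph{modality-free} if it does not contain $\bang$. A
\emph{$\Sigma$-problem} is built from $\varnothing$ and problems $\bang A$ by
$\pand$ and $\por$.

\begin{definition}[the calculi of \cite{OV}]
The axioms of $\HCI$ are:
\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item classical tautologies, for propositions;
\item the axioms of $\Int$, for problems;
\item $\bang(A\supset B)\to(\bang A\to\bang B)$;
\item $\quest(\varphi\to\psi)\equiv(\quest\varphi\supset\quest\psi)$, \
  $\quest(\varphi\pand\psi)\equiv(\quest\varphi\wedge\quest\psi)$, \
  $\quest(\varphi\por\psi)\equiv(\quest\varphi\vee\quest\psi)$, \
  $\quest\varnothing\equiv\bot$;
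\item $\sigma\to\bang\quest\sigma$, for $\Sigma$-problems $\sigma$;
\item $\bang(\square A\supset A)\to\bang A$;
\item $\pneg\pneg\sigma\to\sigma$, for $\Sigma$-problems $\sigma$.
\end{enumerate}
Its rules are modus ponens for both sorts, $A/\bang A$ and
$\varphi/\quest\varphi$. The axioms of $\HCE$ are the theorems of $\HCI$ and
the schemes
\[
  \text{(A8)}\ \ \square A\supset A,\qquad\qquad
  \text{(A9)}\ \ \bang\quest\varphi\to\pneg\pneg\varphi .
\]
Its rules are modus ponens and $\varphi/\quest\varphi$.
\end{definition}

A \emph{$\square$-formula} is built from the \emph{atoms} $A_i$ and
$\quest\alpha_j$ by the classical connectives and $\square$. We regard it as
a modal formula whose variables are these atoms. A problem is \emph{normal}
if it is built by the connectives on problems from $\varnothing$, variables
and problems $\bang B$, where $B$ is a $\square$-formula. We take two
syntactic facts from~\cite{OV}. Here $\GL$ and $\GLS$ are Solovay's
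provability logics~\cite{Solovay76,Boolos93}.

\begin{proposition}[{\cite[Proposition~18 and Theorem~21]{OV}}]\label{prop:ov}
\leavevmode
\begin{enumerate}
\item In $\HCI$ every proposition is equivalent to a $\square$-formula and
every problem to a normal problem; these can be found effectively.
\item Every $\square$-formula derivable in $\GL$ is derivable in $\HCI$, and
every $\square$-formula derivable in $\GLS$ is derivable in $\HCE$.
\end{enumerate}
\end{proposition}

The rule $A/\bang A$ and the scheme (A3) give the following derived rule:
\begin{equation}\label{eq:lift}
  \text{if }\HCI\vdash B_1\wedge\dots\wedge B_k\supset B,\quad
  \text{then }\HCI\vdash\bang B_1\pand\dots\pand\bang B_k\to\bang B .
\end{equation}

\section{Preliminaries on \texorpdfstring{$\lambda$}{lambda}-terms}\label{sec:lambda}

Terms are terms of the pure untyped $\lambda$-calculus~\cite{Barendregt84}.
We write $\red$ for $\beta$-reduction and $\eqb$ for $\beta$-equality. Put
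$I:=\lambda x.x$, $\Omega:=(\lambda x.xx)(\lambda x.xx)$ and, for $i=0,1$,
\[
  \langle a_0,a_1\rangle:=\lambda z.za_0a_1,\qquad
  \pi_i:=\lambda u.u(\lambda x_0x_1.x_i),\qquad
  \inj_ia:=\lambda x_0x_1.x_ia .
\]
Thus $\pi_i\langle a_0,a_1\rangle\eqb a_i$ and $(\inj_ia)b_0b_1\eqb b_ia$.
The Church numeral of $n$ is $\bar n$. For a primitive recursive relation
$Q(n)$ one can construct a closed term deciding $Q$ on numerals, and a closed
term $\mu Q$ which is $\beta$-equal to the numeral of the least witness of
$Q$ whenever there is a witness.

A term is \emph{solvable} if it is $\beta$-equal to a head normal form
$\lambda z_1\dots z_j.\,yN_1\dots N_k$, where $y$ is a variable. This holds
if and only if the head reduction of the term
terminates~\cite[\S8.3]{Barendregt84}. Pairs are solvable and $\Omega$ is
not. Let $|M|\in\N\cup\{\infty\}$ be the length of the head reduction of $M$.
Then
\begin{equation}\label{eq:len}
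  |\lambda z.M|=|M|,\qquad |M[x:=N]|\ge|M|,\qquad |MN|\ge|M| .
\end{equation}
Indeed, a head step remains a head step after substitution. The term $MN$
repeats the steps of $M$ until $M$ becomes an abstraction $\lambda z.M'$, and
then passes to $M'[z:=N]$. In particular, an unsolvable term stays unsolvable
after substitution and after application to further arguments. All these
facts are provable in $\PA$.

Write $M\Omega^n$ for $M$ applied to $n$ copies of $\Omega$, and put
\[
  D_n:=\lambda u.\,u\Omega^n .
\]
The next lemma says that a suitable $D_n$ forces a term either to diverge or
to call one of its free variables. This remains true when the term itself
has access to $D_n$.

\begin{lemma}[padding]\label{lem:pad}
For every term $F$ and every variable $d$ there is $n$ such that the term
$D_n(F[d:=D_n])$ is either unsolvable or reduces to a term $yQQ_1\dots Q_m$,
where $y$ is a variable and $m\ge0$.
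\end{lemma}

\begin{proof}
Put $F_0:=F$. If the head reduction of $F_i$ ends in a term of the form
$\lambda\vec z_i.\,dN_1\dots N_k$ with $k\ge1$, put $F_{i+1}:=N_1$; otherwise
the sequence stops at $F_i$. We choose all bound variables distinct from each
other and from the free variables of $F$ and from $d$.

\emph{The sequence is infinite.} Take any $n$ and let $F_i':=F_i[d:=D_n]$.
The head reduction of $F_i'$ leads to a term
$\lambda\vec z_i.\,D_nF'_{i+1}\vec N$, and after one more step to
$\lambda\vec z_i.\,F'_{i+1}\Omega^n\vec N$. By~\eqref{eq:len},
$|F_i'|\ge1+|F'_{i+1}|$ for all $i$. So $F_0'$ is unsolvable, and so is
$D_nF_0'$.

\emph{The sequence stops at $F_l$.} If $F_l$ is solvable, let
$\lambda\vec z_l.\,yN_1\dots N_k$ be the end of its head reduction. Take $n$
greater than the length of each of the lists $\vec z_i$ that have been
defined. Let ${}^\circ$ denote the substitution of $D_n$ for $d$ and of
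$\Omega$ for all variables of these lists. For $i<l$ we have
\[
  D_nF_i^\circ\ \red\ F_i^\circ\Omega^n\ \red\ D_nF_{i+1}^\circ\vec S_i
\]
for some list of arguments $\vec S_i$. Hence
$D_n(F[d:=D_n])\red D_nF_l^\circ\vec S$ for some $\vec S$. If $F_l$ is
unsolvable, this term is unsolvable. Otherwise it reduces to
\[
  y^\circ N_1^\circ\dots N_k^\circ\,\Omega\dots\Omega\,\vec S ,
\]
with at least one $\Omega$ after $N_k^\circ$. If $y$ belongs to one of the
lists $\vec z_i$, then $y^\circ=\Omega$ and the term is unsolvable. If $y=d$,
then $k=0$ because the sequence has stopped; the term begins with $D_n\Omega$
and is again unsolvable. In the remaining case $y^\circ=y$, and the term has
the required form.
\end{proof}

\section{Interpretations and validity}\label{sec:sem}

\subsection{Valuations}

\begin{definition}[values of problems]\label{def:val}
A \emph{valuation} assigns to each problem variable $\alpha$ a set
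$\val\alpha$ of closed terms that is closed under $\eqb$. It is extended to
modality-free problems as follows, where $t$ ranges over closed terms:
\begin{align*}
 \val\varnothing&:=\varnothing,\\
 \val{\varphi_0\pand\varphi_1}&:=\{t: t\eqb\langle a_0,a_1\rangle
    \text{ for some }a_0\in\val{\varphi_0},\ a_1\in\val{\varphi_1}\},\\
 \val{\varphi_0\por\varphi_1}&:=\{t: t\eqb\inj_ia
    \text{ for some $i$ and some }a\in\val{\varphi_i}\},\\
 \val{\varphi\to\psi}&:=\{t: ta\in\val\psi\text{ for all }a\in\val\varphi\}.
\end{align*}
The elements of $\val\varphi$ are the \emph{solutions} of $\varphi$.
\end{definition}

These are the standard realizability operations over the combinatory algebra
of closed terms modulo $\beta$-equality~\cite{vO08}. The axioms of $\Int$ are
solved under all valuations by
\[
  \lambda ab.a,\quad \lambda fga.fa(ga),\quad \lambda ab.\langle a,b\rangle,
  \quad\pi_i,\quad\lambda a.\inj_ia,\quad\lambda fga.afg,
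\]
and $\varnothing\to\varphi$ is solved by any term. Modus ponens corresponds
to application. Note also that nonemptiness behaves classically. For
instance, $\varphi\to\psi$ has a solution if and only if $\varphi$ has none
(then any term will do) or $\psi$ has a solution $b$ (then $\lambda a.b$ will
do).

\subsection{Arithmetical interpretations}

Fix a theory $T$ containing $\PA$ whose arithmetical theorems are true. Let
$\Prf$ be its standard primitive recursive proof predicate and $\Prov$ its
provability predicate. The case considered in~\cite{OV} is $T=\PA$. We shall
need one other case, second-order arithmetic, for Corollary~\ref{cor:hcb}.
Terms and formulas are identified with their G\"odel numbers.

\begin{definition}[interpretation]
An \emph{interpretation} $*$ assigns an arithmetical sentence $A_i^*$ to each
propositional variable and an arithmetical formula $\hat\alpha(u)$ to each
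problem variable $\alpha$. A problem $\varphi$ is translated into a formula
$\varphi^*(t)$, and a proposition $A$ into a sentence $A^*$. With $t$ and $u$
ranging over closed terms, we put
\begin{align*}
  \alpha^*(t)&:=\exists u\,\bigl(t\eqb u\wedge\hat\alpha(u)\bigr),\\
  (\bang A)^*(t)&:=\exists n\,\bigl(t\eqb\bar n\wedge\Prf(n,A^*)\bigr),\\
  (\quest\varphi)^*&:=\exists t\,\varphi^*(t).
\end{align*}
The connectives on problems are translated by writing the clauses of
Definition~\ref{def:val} in arithmetic. The translation commutes with the
connectives on propositions.
\end{definition}

In particular, $(\square A)^*$ is provably equivalent to $\Prov(A^*)$.

\begin{definition}[validity]
A proposition $A$ is \emph{$\lI$-valid} if $T\vdash A^*$ for every
interpretation $*$. A problem $\varphi$ is \emph{$\lI$-valid} if there is a
total computable function $S$ which, given the formulas assigned by $*$ to
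the variables of $\varphi$, returns a closed term $S(*)$ with
$T\vdash\varphi^*(S(*))$. Replacing provability in $T$ by truth in both
clauses, we obtain \emph{$\lE$-validity}.
\end{definition}

These are the semantics $\mathsf I$ and $\mathsf E$ of~\cite{OV}, with terms
in place of numbers. The function $S$ is an arbitrary algorithm and sees the
whole code of the interpretation.

\subsection{Soundness}

\begin{lemma}[$\Sigma$-problems are solved by search]\label{lem:sigma}
From a $\Sigma$-problem $\sigma$ and an interpretation one can compute a
primitive recursive relation $Q_\sigma$ and a closed term $r_\sigma$ such
that $\PA$ proves $(\quest\sigma)^*\equiv\exists n\,Q_\sigma(n)$ and
$(\quest\sigma)^*\supset\sigma^*(r_\sigma)$.
\end{lemma}

\begin{proof}
For $\varnothing$ take the empty relation and $\Omega$. For $\bang A$ take
$Q(n):=\Prf(n,A^*)$ and $\mu Q$. For $\sigma_0\pand\sigma_1$ let $Q(n)$ say
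that both $Q_{\sigma_i}$ have witnesses at most $n$, and take
$\langle r_{\sigma_0},r_{\sigma_1}\rangle$. For $\sigma_0\por\sigma_1$ let
$Q:=Q_{\sigma_0}\vee Q_{\sigma_1}$. The term tests whether $\mu Q$ satisfies
$Q_{\sigma_0}$, and returns $\inj_0r_{\sigma_0}$ if it does and
$\inj_1r_{\sigma_1}$ if it does not.
\end{proof}

\begin{proposition}[soundness]\label{prop:sound}
The theorems of $\HCI$ are $\lI$-valid, and the theorems of $\HCE$ are
$\lE$-valid.
\end{proposition}

\begin{proof}
The scheme (A1) is clear. The remarks after Definition~\ref{def:val},
carried out in $\PA$, give (A2), (A4) and modus ponens. By
Lemma~\ref{lem:sigma}, a problem $\varphi\to\sigma$ with a $\Sigma$-problem
$\sigma$ in the conclusion is provably solved by $\lambda a.r_\sigma$ as soon
as $T\vdash(\quest\varphi)^*\supset(\quest\sigma)^*$. This gives (A5) by
provable $\Sigma_1$-completeness, (A6) by the formalized L\"ob theorem, and
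(A7) by classical logic. In the same way $\lambda ab.r_{\bang B}$ solves
(A3). If $T\vdash A^*$, then $r_{\bang A}$ provably solves $\bang A$, so the
rule $A/\bang A$ preserves $\lI$-validity. The rule $\varphi/\quest\varphi$
clearly preserves both kinds of validity.

Since $T$ is sound, $\lI$-validity implies $\lE$-validity, and (A8) is
$\lE$-valid. Finally, if $\bang\quest\varphi$ has a solution, then so does
$\varphi$, and then every term solves $\pneg\pneg\varphi$. Thus
$\lambda a.I$ solves (A9).
\end{proof}

\section{Modality-free problems}\label{sec:int}

\begin{theorem}[completeness of intuitionistic logic]\label{th:int}
For a modality-free problem $\varphi$ the following are equivalent:
\begin{enumerate}
\item $\varphi$ is derivable in $\Int$;
\item some closed term solves $\varphi$ under all valuations;
\item some closed term solves $\varphi$ under all valuations in which the
value of each variable is the empty set, the $\beta$-class of $\inj_0I$, or
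the $\beta$-class of $\inj_1I$.
\end{enumerate}
\end{theorem}

We have seen that (1) implies (2), and (2) trivially implies (3). The
remaining implication is proved in \S\ref{sec:intproof}. In this section a
\emph{formula} is a modality-free problem, and its variables are called
\emph{letters}, to distinguish them from the variables of terms.

\subsection{Stable models}

Kripke models for $\Int$ are finite partial orders with a root. A \emph{leaf}
is a maximal node, and ``above $w$'' includes $w$ itself. A model is
\emph{stable} if, whenever a letter $p$ is not forced at a node $w$, some
leaf above $w$ does not force $p$. Any countermodel can be made stable at the
price of a substitution. The extra letters $q_1,\dots,q_k$ in the next lemma
will be needed only in \S\ref{sec:compl}.

\begin{lemma}[splitting]\label{lem:split}
Let $K$ be a model for the letters $\alpha_1,\dots,\alpha_m,q_1,\dots,q_k$ in
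which above every node there is a leaf forcing the same letters $q_i$ as that
node. For a formula $\psi$, let $\psi'$ be the result of replacing each
$\alpha_j$ by $\alpha_j^0\por\alpha_j^1$, where the $\alpha_j^i$ are new
letters. There are a stable model $W$ and a map $w\mapsto\bar w$ from $W$ to
$K$, taking the root to the root and leaves to leaves, such that:
\begin{enumerate}
\item $w\Vdash\psi'$ if and only if $\bar w\Vdash\psi$;
\item no node forces both $\alpha_j^0$ and $\alpha_j^1$;
\item above every node $w$ there is a leaf $\ell(w)$ forcing the same letters
$q_i$ as $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the pairs $(u,b)$, where $u\in K$ and $b$ is a function from
$\{j:u\Vdash\alpha_j\}$ to $\{0,1\}$. Put $(u,b)\le(u',b')$ if $u\le u'$ and
$b'$ extends $b$. Let $(u,b)$ force $\alpha_j^i$ if $b(j)=i$, and force $q_i$
if $u$ does. Let $W$ be the cone above some pair whose first component is the
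root, and let $\overline{(u,b)}:=u$.

This map is monotone, and for $u\le u'$ every pair $(u,b)$ lies below some
pair $(u',b')$. So (1) follows by induction on $\psi$, and a pair is a leaf
exactly when its first component is. Items (2) and (3) are immediate, and (3)
gives stability for the letters $q_i$. Suppose $(u,b)\nVdash\alpha_j^i$.
Choose a leaf $u'\ge u$ and extend $b$ to it, giving $j$ the value $1-i$ if
$j$ is a new element of the domain. The resulting leaf does not force
$\alpha_j^i$.
\end{proof}

Until the end of \S\ref{sec:climb} we fix a stable model $W$ and a closed
term $r_p$ for each letter $p$.

\begin{definition}[fitting valuation]
A valuation \emph{fits} a leaf $\ell$ if $r_p\in\val p$ for every letter $p$
forced at $\ell$, and $\val p=\varnothing$ for every other letter $p$.
\end{definition}

\subsection{Expanding a solution at a node}

We need slightly more than formulas. \emph{Types} are given by the grammar
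\[
  \tau::=\psi\mid\psi\to\tau\mid[n]\tau\qquad(\psi\text{ a formula},\ n\in\N).
\]
The value of $\psi\to\tau$ is defined as before, and
\[
  \val{[n]\tau}:=\{t:D_nt\in\val\tau\}.
\]
Thus $\lambda z_1\dots z_n.b$ belongs to $\val{[n]\tau}$ whenever
$b\in\val\tau$. A node \emph{forces} a type if it forces the formula obtained
by erasing all signs $[n]$.

A \emph{context} is a finite set of $\lambda$-variables, each with a type.
Under a given valuation, a \emph{filling} of a context is a substitution that
sends each of its variables of type $\tau$ to an element of $\val\tau$. Both
forcing at a leaf and nonemptiness behave classically. Therefore, under a
valuation that fits $\ell$, a type has a nonempty value if and only if $\ell$
forces it. In particular,
\begin{equation}\label{eq:fill}
  \text{a context whose types are all forced at $\ell$ has a filling.}
\end{equation}

A type $\eta\to\tau$ is \emph{blocked at $w$} if $w\Vdash\eta\to\tau$,
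$w\nVdash\eta$, and $\eta$ is either a letter or an implication
$\eta_0\to\eta_1$ with $w\nVdash\eta_0$. The next lemma builds solutions of
all types forced at $w$ from unspecified solutions of blocked types.

\begin{lemma}[expansion]\label{lem:exp}
Let $w$ be a node. One can compute a term $\sol(\tau)$ for every type $\tau$
forced at $w$, and a term $\test(\xi)$ for every formula $\xi$ not forced at
$w$, with the following properties.
\begin{enumerate}
\item The free variables of $\sol(\tau)$ can be given types blocked at $w$ so
that, under any valuation fitting a leaf above $w$, every filling turns
$\sol(\tau)$ into an element of $\val\tau$.
\item For every type $\tau$ with $w\Vdash\xi\to\tau$, the free variables of
$\test(\xi)$ can be given types blocked at $w$ so that, under any valuation
fitting a leaf above $w$, every filling turns $\test(\xi)$ into an element of
$\val{\xi\to\tau}$.
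\end{enumerate}
The types of the variables are also found effectively.
\end{lemma}

It will be important that the \emph{term} $\test(\xi)$ does not depend on
$\tau$. Only the types of its variables do.

\begin{proof}
The terms are defined by simultaneous recursion. Different recursive calls
use disjoint sets of free variables, and where both values of $i$ are
possible we take $i=0$.
\begin{align*}
 \sol(p)&:=r_p,\\
 \sol(\psi_0\pand\psi_1)&:=\langle\sol(\psi_0),\sol(\psi_1)\rangle,\\
 \sol(\psi_0\por\psi_1)&:=\inj_i\,\sol(\psi_i)&&\text{where }w\Vdash\psi_i,\\
 \sol([n]\tau)&:=\lambda z_1\dots z_n.\,\sol(\tau),\\
 \sol(\xi\to\tau)&:=\lambda a.\,\sol(\tau)&&\text{if }w\Vdash\xi,\\
 \sol(\xi\to\tau)&:=\test(\xi)&&\text{if }w\nVdash\xi;\\[6pt]
 \test(\varnothing)&:=\Omega,\\
 \test(\xi_0\por\xi_1)&:=\lambda a.\,a\,\test(\xi_0)\,\test(\xi_1),\\
 \test(\xi_0\pand\xi_1)&:=\lambda a.\,\test(\xi_i)(\pi_ia)(\pi_{1-i}a)
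    &&\text{where }w\nVdash\xi_i,\\
 \test(\xi_0\to\xi_1)&:=\lambda a.\,\test(\xi_1)\bigl(a\,\sol(\xi_0)\bigr)
    &&\text{if }w\Vdash\xi_0,\\
 \test(\xi)&:=\text{a new variable}&&\text{in the remaining cases.}
\end{align*}
We prove (1) and (2) by the same induction. For (1), a letter forced at $w$
is forced at all leaves above $w$, so $r_p\in\val p$. The last clause for
$\sol$ uses (2), and the others are immediate.

For (2), let $w\Vdash\xi\to\tau$. If $\xi=\varnothing$, every term solves
$\xi\to\tau$. If $\xi=\xi_0\por\xi_1$, then $w\nVdash\xi_i$ and
$w\Vdash\xi_i\to\tau$ for both $i$, and we apply the induction hypothesis to
both. If $\xi=\xi_0\pand\xi_1$, we apply it to $\xi_i$ and the type
$\xi_{1-i}\to\tau$. If $\xi=\xi_0\to\xi_1$ and $w\Vdash\xi_0$, then
$w\nVdash\xi_1$. Moreover $w\Vdash\xi_1\to\tau$, because $\xi_1$ implies
$\xi$. We apply (1) to $\xi_0$ and (2) to $\xi_1$ and $\tau$. In each of
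these cases the displayed term solves $\xi\to\tau$ by
Definition~\ref{def:val}. In the remaining cases the new variable receives
the type $\xi\to\tau$, which is blocked at $w$.
\end{proof}

\subsection{Climbing the model}\label{sec:climb}

\begin{theorem}[the climbing algorithm]\label{th:climb}
There is an algorithm with the following behaviour. It receives a stable
model $W$, closed terms $r_p$, a formula $\varphi$ not forced at the root,
and a closed term $t$. It starts at the root and from time to time moves to a
higher node. It may run forever, but since $W$ is finite it has a last node
$v$. Then $t\notin\val\varphi$ under every valuation that fits a leaf
above $v$.
\end{theorem}

\begin{proof}
A \emph{position} consists of
\begin{itemize}[leftmargin=1.6em,itemsep=1pt]
\item a node $w$ and a context $\Gamma$ whose types are forced at $w$;
\item a formula $\xi$ and a type $\tau$ with $w\nVdash\xi$ and
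  $w\Vdash\xi\to\tau$;
\item two variables $g,d\notin\Gamma$ and a term $N$ whose free variables lie
  in $\Gamma\cup\{g,d\}$.
\end{itemize}
A valuation \emph{kills} the position if there are a number $n$ and a filling
$f$ of $\Gamma$, extended to $g$ and $d$, such that
\[
  f(g)\in\val{\xi\to[n]\tau},\qquad f(d)=D_n,\qquad
  f\bigl(d(gN)\bigr)\text{ is unsolvable.}
\]

The algorithm starts at the root with $\Gamma$ empty, $\xi:=\varphi$, $N:=t$
and $\tau:=\pneg\varnothing\pand\pneg\varnothing$. If a valuation kills this
position, then $t\notin\val\varphi$. Indeed, otherwise $D_n(f(g)\,t)$ would
belong to $\val\tau$. It would then be $\beta$-equal to a pair, and hence
solvable.

So it suffices to describe the work of the algorithm in an arbitrary position
and to prove that \emph{every valuation fitting a leaf above the last node
kills this position}. We use downward induction on $w$.

Apply Lemma~\ref{lem:exp} at $w$. In the term $gN$ replace $g$ by
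$\test(\xi)$, and each variable of $\Gamma$ by the term $\sol$ of its type.
We use disjoint sets of new variables for these terms; let $\Delta$ be their
union. Call the resulting term $F$, and put
\[
  P_n:=D_n(F[d:=D_n]) .
\]
The term $F$ does not depend on $n$, and the free variables of $P_n$ lie in
$\Delta$. Let $\Delta_n$ be $\Delta$ with the types supplied by the lemma,
where for $\test(\xi)$ we use the type $[n]\tau$. All types in $\Delta_n$ are
blocked at $w$.

Under a valuation fitting a leaf above $w$, any filling $\delta$ of
$\Delta_n$ turns the terms $\sol$ into a filling $f$ of $\Gamma$, and turns
$\test(\xi)$ into a term $f(g)\in\val{\xi\to[n]\tau}$. With $f(d):=D_n$ we
have $f(d(gN))=\delta(P_n)$. So to kill the position it suffices to find $n$
and $\delta$ for which $\delta(P_n)$ is unsolvable.

The algorithm searches for a number $n$ and a reduction
\begin{equation}\label{eq:call}
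  P_n\red yQQ_1\dots Q_m
\end{equation}
with $y$ a variable. If it finds one, then $y\in\Delta$. Let $\eta\to\tau'$
be the type of $y$ in $\Delta_n$. There are three cases.

\emph{Case 1: the search never ends.} Then $w$ is the last node. By
Lemma~\ref{lem:pad} some $P_n$ is unsolvable. Any filling $\delta$ of
$\Delta_n$ will do, and one exists by~\eqref{eq:fill}.

\emph{Case 2: $\eta$ is a letter.} Since $w\nVdash\eta$ and the model is
stable, there is a leaf $\ell\ge w$ with $\ell\nVdash\eta$. The algorithm
moves to $\ell$ and halts. Under a valuation fitting $\ell$ we have
$\val\eta=\varnothing$, and so $\Omega\in\val{\eta\to\tau'}$. Put
$\delta(y):=\Omega$ and fill the other variables by~\eqref{eq:fill}. Then
$\delta(P_n)$ is unsolvable by~\eqref{eq:call}.

\emph{Case 3: $\eta=\eta_0\to\eta_1$ and $w\nVdash\eta_0$.} Since
$w\nVdash\eta$, there is $w'\ge w$ with $w'\Vdash\eta_0$ and
$w'\nVdash\eta_1$; necessarily $w'>w$. Take new variables $x,g',d'$ and put
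\[
  Y:=\lambda a.\,d'\bigl(g'(ax)\bigr),\qquad N':=Q[y:=Y]\,x .
\]
Let $\Gamma'$ be $\Delta_n$ without $y$, together with $x$ of type $\eta_0$.
Its types are forced at $w'$. Also $w'\Vdash\eta_1\to\tau'$, because
$w'\Vdash\eta\to\tau'$ and $\eta_1$ implies $\eta$. Hence
$w',\Gamma',\eta_1,\tau',g',d',N'$ form a position. The algorithm moves to
$w'$ and continues from this position.

Take a valuation fitting a leaf above the last node. By the induction
hypothesis it kills the new position, say with $n'$ and $f'$. Put
$\delta(y):=f'(Y)$, and let $\delta$ agree with $f'$ on the other variables
of $\Delta$. This is a filling of $\Delta_n$. Indeed, if
$a\in\val{\eta_0\to\eta_1}$, then in turn
\[
  a\,f'(x)\in\val{\eta_1},\qquad
  f'(g')\bigl(a\,f'(x)\bigr)\in\val{[n']\tau'},\qquad
  f'(Y)\,a\in\val{\tau'} .
\]
Finally,
\[
  \delta(yQ)=f'\bigl(Y\,Q[y:=Y]\bigr)\eqb f'\bigl(d'(g'N')\bigr),
\]
and the last term is unsolvable. By~\eqref{eq:call}, so is $\delta(P_n)$.
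\end{proof}

\begin{remark}[what the padding is for]
The term $\test(p\por(p\to q))$ applies its argument to two branches. It is
deceived by the term $\lambda x_0x_1.\,x_1(\lambda az.\,x_0a)$, which is not
an injection. This term enters the right branch, waits until it is handed a
solution $a$ of $p$, and then jumps into the left branch with $a$. Such
jumps would allow a realizer to bring information down from a higher node. We
do not prevent them. Instead, the term $Y$ puts $n'$ copies of $\Omega$ in
front of the remaining arguments, and the honest way to remove them is to
supply a solution of $\eta_1$. The number $n'$ is chosen last.
Lemma~\ref{lem:pad} is needed because $Q$ may itself call $y$.
(End of remark.)
\end{remark}

\subsection{Kleene's conjecture}\label{sec:intproof}

\begin{proof}[Proof of Theorem~\ref{th:int}]
Suppose $\Int\nvdash\varphi$. Apply Lemma~\ref{lem:split}, with $k=0$, to a
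finite countermodel. We obtain a stable model whose root does not force
$\varphi'$. Put $r_p:=I$ for all letters. Given a closed term $t$, run the
algorithm of Theorem~\ref{th:climb} on $\varphi'$ and $t$, and take a leaf
$\ell$ above its last node. Let $\val{\alpha_j^i}$ be the $\beta$-class of
$I$ if $\ell\Vdash\alpha_j^i$, and empty otherwise. Then
$t\notin\val{\varphi'}$. In other words, $t$ does not solve $\varphi$ under
the valuation $\val{\alpha_j}:=\val{\alpha_j^0\por\alpha_j^1}$. By
Lemma~\ref{lem:split}(2) this valuation takes only the three permitted
values. So (3) fails.
\end{proof}

\begin{remark}[other equalities of terms]
About $\eqb$ we used only that values are closed under it and that a term
equal to a pair is solvable. Hence Theorem~\ref{th:int} holds for closed
terms modulo any $\lambda$-theory that equates no solvable term with an
unsolvable one, for example $\beta\eta$-equality or equality of B\"ohm trees.
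Condition (2) is validity in the realizability topos of the
algebra~\cite{vO08}. So the propositional logic of each of these toposes is
$\Int$. (End of remark.)
\end{remark}

Kleene's conjecture concerned arithmetical instances of a formula. Define
\emph{$\lambda$-realizability} of arithmetical sentences as follows. A true
atomic sentence is realized by all closed terms, and a false one by none. The
connectives are treated as in Definition~\ref{def:val}. A term $t$ realizes
$\forall x\,B(x)$ if $t\bar n$ realizes $B(n)$ for all $n$. It realizes
$\exists x\,B(x)$ if $t\eqb\langle\bar n,a\rangle$, where $a$ realizes
$B(n)$.

\begin{corollary}[one substitution for all formulas]\label{cor:kleene}
There are arithmetical formulas $\Theta_1(x),\Theta_2(x),\dots$ such that a
formula $\varphi(\alpha_1,\dots,\alpha_m)$ is derivable in $\Int$ if and only
if the sentence $\forall x\,\varphi(\Theta_1(x),\dots,\Theta_m(x))$ is
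$\lambda$-realizable.
\end{corollary}

\begin{proof}
Call an arithmetical formula \emph{negative} if it contains neither
disjunction nor $\exists$. By induction, each negative formula has one term
realizing all its true instances, while its false instances have no
realizers. So, for a negative sentence $B$, the sentence $\neg\neg B$ is
realized by all closed terms if $B$ is true, and by none otherwise.

Let $x$ encode a pair $(\varphi,t)$ of an underivable formula and a closed
term. Choose effectively a stable countermodel for $\varphi'$, run the
climbing algorithm on the term $t\bar x$ with all $r_p:=I$, and let $\ell_x$
be the first leaf above its last node. The statement that $x$ is such a code
and $\ell_x\Vdash\alpha_j^i$ is arithmetical, so it is classically equivalent
to a negative formula $B_j^i(x)$. Put
$\Theta_j:=\neg\neg B_j^0\vee\neg\neg B_j^1$.

Suppose that $t$ realizes the sentence corresponding to an underivable
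$\varphi$, and let $x$ be the code of $(\varphi,t)$. Then $t\bar x$ solves
$\varphi'$ under a valuation that fits $\ell_x$, contrary to
Theorem~\ref{th:climb}. The other direction is soundness.
\end{proof}

\section{Completeness of the calculi}\label{sec:compl}

\begin{theorem}[arithmetical completeness]\label{th:main}
A formula of either sort is $\lI$-valid if and only if it is derivable in
$\HCI$. It is $\lE$-valid if and only if it is derivable in $\HCE$.
\end{theorem}

Soundness is Proposition~\ref{prop:sound}. By soundness and
Proposition~\ref{prop:ov}(1), it suffices to prove completeness for
$\square$-formulas and for normal problems.

For $\square$-formulas the argument of~\cite{OV} applies. If
$\hat\alpha$ is a sentence, then $(\quest\alpha)^*$ is provably equivalent to
it. So, up to provable equivalence, the translations of a $\square$-formula
include all its arithmetical realizations. By Solovay's
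theorems~\cite{Solovay76,Boolos93}, the formula is derivable in $\GL$ if all
these are provable in $T$, and in $\GLS$ if all are true. It remains to apply
Proposition~\ref{prop:ov}(2).

From now on $\varphi$ is a normal problem. We treat the two semantics
together, and call them \emph{case} $\mathsf I$ and \emph{case} $\mathsf E$.
``The calculus'' means $\HCI$ or $\HCE$ respectively.

\subsection{From the calculus to a Kripke model}

Let $\Phi$ be the least set of $\square$-formulas that contains $B$ whenever
$\bang B$ is one of the components from which $\varphi$ is built, and
contains $C$ whenever $\square C$ is a subformula of a member of $\Phi$. Let
$\alpha_1,\dots,\alpha_m$ be all problem variables occurring in $\varphi$,
including those under $\bang$. We regard the $\alpha_j$ and the problems
$\bang C$ for $C\in\Phi$ as \emph{letters}. Then $\varphi$ is a formula in
these letters.

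A \emph{state} is a set $s$ of letters. Put
\[
  s^\bang:=\{C\in\Phi:\bang C\in s\},\qquad
  \boxdot s:=\bigwedge_{C\in s^\bang}(C\wedge\square C),
\]
and let $\chi_s$ be the $\pand$-conjunction of the letters in $s$ and the
negations of the other letters.

Suppose that truth values of the propositional variables have been chosen.
Then a state evaluates subformulas of the formulas $\square C$, $C\in\Phi$,
by truth tables: $\quest\alpha_j$ is true if $\alpha_j\in s$, and $\square C$
is true if $\bang C\in s$. We write $s\models M$ if $M$ comes out true.

\begin{definition}[possible state]
In case $\mathsf I$ a state $s$ is \emph{possible} if
\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item $\GL\nvdash\boxdot s\supset C$ for every $C\in\Phi\setminus s^\bang$.
\end{enumerate}
In case $\mathsf E$ we require in addition:
\begin{enumerate}[label=(P\arabic*),leftmargin=3em,start=2]
\item for some truth values of the propositional variables, $s\models C$ for
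all $C\in s^\bang$.
\end{enumerate}
For each possible state we fix values of the propositional variables: as in
(P2) in case $\mathsf E$, and arbitrarily in case $\mathsf I$.
\end{definition}

\begin{lemma}[impossible states are refutable]\label{lem:imp}
If $s$ is not possible, then the calculus derives $\pneg\chi_s$.
\end{lemma}

\begin{proof}
Suppose (P1) fails for $C$. By Proposition~\ref{prop:ov}(2)
and~\eqref{eq:lift}, the problems $\bang B$ and $\bang\square B$, for
$B\in s^\bang$, together imply $\bang C$ in $\HCI$. By (A5), $\bang B$
implies $\bang\square B$. So $\chi_s$ implies $\bang C$, while it has the
conjunct $\pneg\bang C$.

Suppose (P2) fails. By (A4), $\quest\chi_s$ is equivalent to the conjunction
which says that the formulas $\quest\alpha_j$ and $\square C$ have the values
prescribed by $s$. The failure of (P2) means that this conjunction is
inconsistent with $\bigwedge s^\bang$ by truth tables. Using (A4) again, we
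obtain $\HCI\vdash\bigwedge s^\bang\supset\quest\pneg\chi_s$.
By~\eqref{eq:lift}, $\chi_s\to\bang\quest\pneg\chi_s$ is derivable. Now (A9)
gives $\chi_s\to\pneg\pneg\pneg\chi_s$, and hence $\pneg\chi_s$.
\end{proof}

Let $H$ be the conjunction of the following problems:
\begin{itemize}[leftmargin=1.6em,itemsep=1pt]
\item $\pneg\chi_s$, for every impossible state $s$;
\item $\pneg\pneg\sigma\to\sigma$, for the disjunction $\sigma$ of every set
of letters of the form $\bang C$.
\end{itemize}
By Lemma~\ref{lem:imp} and (A7), the calculus derives $H$. So
Theorem~\ref{th:main} will follow from the next proposition.

\begin{proposition}\label{prop:key}
If $\Int\nvdash H\to\varphi$, with the letters treated as variables, then
$\varphi$ is not valid.
\end{proposition}

We prove it in the rest of this section. Take a finite Kripke model $K$ whose
root forces $H$ and does not force $\varphi$. For a node $u$, let $\sigma$ be
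the disjunction of the letters $\bang C$ not forced at $u$. Then
$u\nVdash\sigma$, so $u\nVdash\pneg\pneg\sigma$, and some leaf above $u$ does
not force $\sigma$. This leaf forces the same letters $\bang C$ as $u$.

So Lemma~\ref{lem:split} applies, with the letters $\bang C$ in the role of
the $q_i$. It gives a stable model $W$ whose root does not force $\varphi'$,
and leaves $\ell(w)\ge w$. Let $s(w)$ be the set of letters forced at the
leaf $\overline{\ell(w)}$ of $K$. This leaf forces both $\chi_{s(w)}$ and
$H$, so the state $s(w)$ is possible. Since $w$ and $\ell(w)$ force the same
letters $\bang C$,
\begin{equation}\label{eq:mono}
  w\le v\quad\text{implies}\quad s(w)^\bang\subseteq s(v)^\bang .
\end{equation}

We also need a modal Kripke model. The logic $\GL$ is complete for finite
transitive irreflexive models~\cite{Boolos93}. Taking a disjoint union, we
obtain one such model $(G,\prec)$ which, for every possible $s$ and every
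$C\in\Phi\setminus s^\bang$, has a point forcing $\boxdot s\wedge\neg C$. Put
\[
  G_w:=\{x\in G:x\Vdash\boxdot s(w)\}.
\]
Each $G_w$ is closed upwards under $\prec$. By~\eqref{eq:mono}, $w\le v$
implies $G_v\subseteq G_w$.

\subsection{A Solovay function driven by the climb}

For every number $e$ we construct an interpretation $*_e$. The number $e$
will later be chosen by the recursion theorem.

Define a node $w(n)$ of $W$ as follows. Run the algorithm with number $e$, on
empty input, for $n$ steps. Suppose that it has returned a closed term $t$
and a closed term $r_{\bang C}$ for each $C\in\Phi$. Then $w(n)$ is the node
occupied after $n$ steps by the climbing algorithm on the input $W$,
$\varphi'$, $t$, with these terms $r_{\bang C}$ and with $r_p:=I$ for the
letters $p=\alpha_j^i$. Otherwise $w(n)$ is the root. The function $w(n)$ is
primitive recursive, and $\PA$ proves that it is monotone. So it provably has
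a limit $w_\infty$.

Add to $G$ two new points, $0$ and $\star$. By the diagonal lemma, define a
primitive recursive function $h\colon\N\to G\cup\{0,\star\}$ together with
the sentences $L_y$ saying that $h$ is eventually equal to $y$. In case
$\mathsf I$ put $h(0):=0$, and in case $\mathsf E$ put $h(0):=\star$. The
following moves are \emph{permitted at time $n$}:
\begin{itemize}[leftmargin=1.6em,itemsep=1pt]
\item from $0$ to $\star$;
\item from $\star$ to any point of $G_{w(n)}$;
\item from $x\in G$ to any point $y\succ x$.
\end{itemize}
Regard $n$ as a pair of numbers. If its first component is a $T$-proof of
$\neg L_y$, and the move from $h(n)$ to $y$ is permitted at time $n$, put
$h(n+1):=y$. Otherwise put $h(n+1):=h(n)$.

There are no cycles of moves, and every proof is examined infinitely often.
Therefore $T$ proves:
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item exactly one of the sentences $L_y$ holds;
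\item $L_y\supset\Prov(\neg L_y)$, for $y\ne h(0)$;
\item $L_x\supset\neg\Prov(\neg L_y)$, for $x\prec y$ in $G$;
\item $(L_\star\wedge w_\infty=w)\supset\neg\Prov(\neg L_y)$, for $y\in G_w$.
\end{enumerate}

For an atom $P$, that is, $A_i$ or $\quest\alpha_j$, put
\[
  P^\sharp:=\bigvee_{x\in G,\ x\Vdash P}L_x\ \vee
  \bigvee_{w\in W,\ s(w)\models P}(L_\star\wedge w_\infty=w).
\]
Let $b_j$ be $1$ if $\ell(w_\infty)\Vdash\alpha_j^1$, and $0$ otherwise; this
number is arithmetically definable. The interpretation $*=*_e$ is given by
\[
  A_i^*:=A_i^\sharp,\qquad
  \hat\alpha_j(u):=(\quest\alpha_j)^\sharp\wedge u=\inj_{b_j}I .
\]
Its code is computable from $e$. For every atom $P$, the theory $T$ proves
$P^*\equiv P^\sharp$.

\begin{lemma}[truth lemma]\label{lem:truth}
Let $M$ be a subformula of $\square C$ for some $C\in\Phi$.
\begin{enumerate}
\item For $x\in G$, the theory $T+L_x$ proves $M^*$ if $x\Vdash M$, and
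proves $\neg M^*$ otherwise.
\item For $w\in W$, the theory $T+L_\star+(w_\infty=w)$ proves $M^*$ if
$s(w)\models M$, and proves $\neg M^*$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $M$. Atoms and Boolean connectives are handled by (S1).
Let $M=\square C$; then $C\in\Phi$.

(1) This is Solovay's argument. If $x\nVdash\square C$, take $y\succ x$ with
$y\nVdash C$. Then $T\vdash C^*\supset\neg L_y$, and (S3) gives
$\neg\Prov(C^*)$. Now let $x\Vdash\square C$ and argue in $T+L_x$. The
$\Sigma_1$-sentence ``$h$ takes the value $x$'' is true, hence provable.
Together with (S2), this shows that $\bigvee_{y\succ x}L_y$ is provable. Each
disjunct provably implies $C^*$, so $\Prov(C^*)$.

(2) Suppose first that $C\notin s(w)^\bang$. By the choice of $G$ there is
$y\in G_w$ with $y\nVdash C$. By (1), $T\vdash C^*\supset\neg L_y$, and (S4)
gives $\neg\Prov(C^*)$.

Now suppose that $C\in s(w)^\bang$. Consider the $\Sigma_1$-sentence
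\[
  J:=\exists n\,\bigl(h(n)=\star\wedge w(n)=w\bigr).
\]
If $h$ leaves $\star$ after such a time $n$, it moves to $G_v$ for some
$v\ge w$. So it enters $G_w$ and stays there. Hence
\begin{equation}\label{eq:J}
  T\vdash J\supset\bigvee_{y\in G_w}L_y\ \vee\ \bigvee_{v\ge w}
  (L_\star\wedge w_\infty=v).
\end{equation}
Every $y\in G_w$ forces $C$. So each disjunct of the first kind provably
implies $C^*$, by (1). Argue in $T+L_\star+(w_\infty=w)$. Then $J$ is true,
and therefore provable. It remains to deal, inside $\Prov$, with the
disjuncts of the second kind.

In case $\mathsf I$ we have $\Prov(\neg L_\star)$ by (S2), so these disjuncts
are provably false. In case $\mathsf E$ let $v\ge w$. Then $C\in s(v)^\bang$
by~\eqref{eq:mono}, and so $s(v)\models C$ by (P2). By the induction
hypothesis for $C$, the disjunct $L_\star\wedge w_\infty=v$ provably implies
$C^*$. In both cases~\eqref{eq:J} yields $\Prov(C^*)$.
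\end{proof}

\subsection{The diagonal argument}

We shall use the correctness of the climbing algorithm inside the theory.

\begin{lemma}[formalization]\label{lem:formal}
Fix an input of the climbing algorithm, and let the values of the letters be
defined by fixed arithmetical formulas. Then $\PA$ proves the assertion of
Theorem~\ref{th:climb} for this input and this valuation.
\end{lemma}

The proof is in the appendix.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Suppose that $\varphi$ is valid, with solving function $S$. From $e$ we can
compute the term $S(*_e)$, and also the terms $r_{\bang C}$ given by
Lemma~\ref{lem:sigma} for the interpretation $*_e$. By Kleene's recursion
theorem there is an $e$ such that the algorithm with number $e$ returns
exactly these terms. Fix this $e$, and put $*:=*_e$ and $t:=S(*)$. The
computation of these terms halts, so $\PA$ proves that $w_\infty$ is the last
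node of the climbing algorithm on them.

Argue in $T+L_\star$, and put $\ell:=\ell(w_\infty)$. Consider the following
valuation of the letters of $W$. The value of $\bang C$ is the set defined by
$(\bang C)^*$. The value of $\alpha_j^i$ is the $\beta$-class of $I$ if
$\ell\Vdash\alpha_j^i$, and is empty otherwise.

By Lemma~\ref{lem:truth}(2), the value of $\bang C$ is nonempty exactly when
$\ell\Vdash\bang C$. In that event it contains $r_{\bang C}$, by
Lemma~\ref{lem:sigma}. So the valuation fits $\ell$, and
$t\notin\val{\varphi'}$ by Lemma~\ref{lem:formal}.

Next, $(\quest\alpha_j)^\sharp$ holds exactly when $\ell$ forces one of
$\alpha_j^0$ and $\alpha_j^1$. It cannot force both, so the one it forces is
$\alpha_j^{b_j}$. Hence $\alpha_j^*$ defines the set
$\val{\alpha_j^0\por\alpha_j^1}$, and therefore $\varphi^*$ defines
$\val{\varphi'}$. We have shown that
\begin{equation}\label{eq:final}
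  T\vdash L_\star\supset\neg\varphi^*(t).
\end{equation}

Now consider the function $h$ in the standard model. If it moved at all, its
limit $y$ would differ from $h(0)$, and $T$ would prove the false sentence
$\neg L_y$. So $h$ never moves.

In case $\mathsf E$ this means that $L_\star$ is true. By~\eqref{eq:final}
the sentence $\varphi^*(t)$ is false, contrary to the choice of $S$.

In case $\mathsf I$ we have $T\vdash\varphi^*(t)$ by the choice of $S$. Then
$T\vdash\neg L_\star$ by~\eqref{eq:final}, and $h$ moves from $0$ to $\star$.
This is again a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Consequences for the calculi}\label{sec:cons}

The statements of this section do not mention $\lambda$-terms.

\begin{corollary}[decidability]\label{cor:dec}
The calculi $\HCI$ and $\HCE$ are decidable. A normal problem $\varphi$ is
derivable in the calculus if and only if $\Int\vdash H\to\varphi$, where $H$
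is the problem constructed for this calculus in \S\ref{sec:compl}.
\end{corollary}

\begin{proof}
The calculus derives $H$. Conversely, if $\Int\nvdash H\to\varphi$, then
$\varphi$ is not valid by Proposition~\ref{prop:key}, and so it is not
derivable. The problem $H$ is computable from $\varphi$, since $\GL$ is
decidable. Propositions reduce to the decidable logics $\GL$ and $\GLS$.
\end{proof}

The next corollary answers Question~6 of~\cite[\S8]{OV}.

\begin{corollary}[the modality-free fragment of $\HCE$]\label{cor:hce}
A modality-free problem is derivable in $\HCE$ if and only if it is derivable
in $\Int$.
\end{corollary}

\begin{proof}
For such a problem $\Phi$ is empty and all states are possible. So $H$ is a
theorem of $\Int$, and Corollary~\ref{cor:dec} applies.
\end{proof}

The third calculus of~\cite{OV}, $\HCB$, has a quantifier $\Pi\alpha$ over
problem variables, applicable to formulas of both sorts. In this calculus
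$\bang$ binds all problem variables in its scope. It has the axioms
(A1)--(A7) and the rules of $\HCI$, and in addition the axioms
\begin{gather*}
  \Pi\alpha\,\varphi\to\varphi[\theta/\alpha],\qquad
  \Pi\alpha\,A\supset A[\theta/\alpha]\qquad(\theta\text{ free for }\alpha),\\
  \Pi\alpha(\varphi\por\psi)\to\Pi\alpha\,\varphi\por\Pi\alpha\,\psi,\qquad
  \bang A\leftrightarrow\bang\Pi\alpha\,A .
\end{gather*}
It also has Bernays' rule for both sorts: from $\varphi\to\psi$ infer
$\varphi\to\Pi\alpha\,\psi$ if $\alpha$ is not free in $\varphi$, and
similarly for propositions. A formula without $\Pi$ is \emph{clean} if no
problem variable occurs in it under $\bang$. Conservativity on clean problems
is part of Question~12 of~\cite[\S8]{OV}.

\begin{corollary}[conservativity of the quantifier]\label{cor:hcb}
A clean formula without $\Pi$ is derivable in $\HCB$ if and only if it is
derivable in $\HCI$.
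\end{corollary}

The proof is in the appendix. It shows that such a theorem of $\HCB$ is
$\lI$-valid when $T$ is second-order arithmetic, and applies
Theorem~\ref{th:main}.

By Corollaries~\ref{cor:hce} and~\ref{cor:hcb}, Rose's formula is derivable
neither in $\HCE$ nor in $\HCB$. It is valid in all three numerical semantics
\cite[Proposition~27]{OV}. So these two calculi, like $\HCI$, are incomplete
for the numerical semantics.

\section{Comparison with related results}\label{sec:related}

\emph{Realizability by terms.} The closest result is that of Constable and
Bickford~\cite{CB14}. They prove that minimal first-order logic is complete
for uniform realizers in a language with primitive pairs, injections and
strict tests. Their proof evaluates a realizer until it needs a hypothesis
and then refines that hypothesis; our algorithm follows the same general
plan. They reach intuitionistic logic through Friedman's translation, so that
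falsity becomes a problem which may have solutions. This difference matters.
Even numerical realizability has an intuitionistic positive
fragment~\cite{Plisko09,VSSCh}, and Rose's counterexample depends on falsity
being empty.

Earlier, Hindley~\cite{Hindley83} proved completeness of implicational type
assignment for a semantics in sets of terms. Mints~\cite{Mints89} proved
completeness of provable realizability by $\lambda$-terms for languages
without disjunction. Barenbaum~\cite{Barenbaum26} obtains completeness
theorems in a $\lambda$-calculus extended by special verifying and generating
terms.

\emph{Other complete semantics of problems.} L\"auchli~\cite{Lauchli70} uses
permutation-invariant functionals, which need not be computable, and allows
falsity to be nonempty. Van Oosten~\cite{vO91} combines realizability with
Beth forcing over a system of combinatory algebras.
Japaridze~\cite{Japaridze07} uses interactive games and interprets falsity by
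a universal problem. Artemov~\cite{Artemov01} uses operations on formal
proofs. Theorem~\ref{th:int} needs only one standard combinatory algebra and
Kleene's clauses.

\emph{Techniques.} The pair $\sol$, $\test$ is modelled on the two mutually
recursive maps of normalization by evaluation~\cite{BS91}. The clauses for
$\test$ follow the left implication rules of Dyckhoff's
calculus~\cite{Dyckhoff92}. Applying a term to many arguments in order to
control its head variable is the basic device of the B\"ohm-out
technique~\cite[Ch.~10]{Barendregt84}. The function $h$ is
Solovay's~\cite{Solovay76}, except for the point $\star$, whose valuation and
successors change as the climb proceeds.

\section{Open questions}\label{sec:open}

\begin{enumerate}[label=\arabic*.,leftmargin=1.8em,itemsep=3pt]
\item \textbf{The quantifier.} The calculus $\HCB$ is sound for
$\lambda$-terms when $\Pi$ is read as intersection (see the appendix). Which
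formulas with $\Pi$ are valid in this reading? The climbing algorithm chooses
the values of the letters only at the end, and so it does not apply to bound
variables.

\item \textbf{Other programming languages.} Which partial combinatory
algebras have $\Int$ as their propositional logic? Two natural test cases are
the call-by-value $\lambda$-calculus and the $\lambda$-theories that equate a
solvable term with an unsolvable one.

\item \textbf{Complexity.} The problem $H$ of Corollary~\ref{cor:dec} may be
exponentially longer than $\varphi$. Are $\HCI$ and $\HCE$ decidable in
polynomial space, as $\Int$ and $\GL$ are?
\end{enumerate}

\appendix

\section{Deferred proofs}

\begin{proof}[Proof of Lemma~\ref{lem:formal}]
The only point that needs attention is that $\PA$ can speak about the values
of all types that occur. The number of positions visited by the algorithm is
bounded by the height of $W$, which is a fixed number. The types occurring in
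a position are computed from those of the previous position by the recursion
of Lemma~\ref{lem:exp}, after inserting one sign $[n]$. The numbers $n$ in
these signs affect neither the number of new variables nor the shapes of
their types.

Hence there is a fixed bound on the size of all contexts. There is also a
fixed finite list of shapes such that every type that occurs is obtained from
one of them by putting numbers into its signs $[\,\cdot\,]$. For each shape,
membership in the value is expressed by an arithmetical formula with these
numbers as parameters.

Consequently the inductions on types in~\eqref{eq:fill} and
Lemma~\ref{lem:exp}, and the induction on nodes in Theorem~\ref{th:climb},
unfold into finite case analyses. Their steps use only
Lemma~\ref{lem:pad} and the facts of \S\ref{sec:lambda}. The proof of
Lemma~\ref{lem:pad} uses those facts and ordinary induction on arithmetical
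formulas, so it can be carried out in $\PA$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hcb}]
Only one direction needs proof. Let $T$ be second-order arithmetic with full
comprehension. We translate the language of $\HCB$ into $T$, as in the
set-theoretic semantics of~\cite{OV} but with terms as solutions.
Propositional variables are interpreted by arithmetical sentences. For a
problem variable put $\alpha^*(t):=\exists u\in X_\alpha\,(t\eqb u)$, where
$X_\alpha$ is a set variable. The quantifier $\Pi\alpha$ is translated by
$\forall X_\alpha$. The solutions of $\bang A$ are the terms $\beta$-equal to
numerals of $T$-proofs of the universal closure of $A^*$. A formula is valid
if $T$ proves the closure of $A^*$, respectively of $\varphi^*(S(*))$, for
all $*$. Here $S$ is a computable function of the sentences assigned to the
propositional variables.

All theorems of $\HCB$ are valid in this sense. Translations of
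$\Sigma$-problems have no free set variables, so Lemma~\ref{lem:sigma} and
the proof of Proposition~\ref{prop:sound} apply. For (A3), note that the
closures of $(A\supset B)^*$ and $A^*$ imply the closure of $B^*$. For (A6),
apply L\"ob's theorem to the closure of $A^*$.

The two instantiation axioms follow by taking the value of $\theta$ for
$X_\alpha$. This value exists by comprehension, it is closed under $\eqb$,
and no free occurrence of $\alpha$ lies under $\bang$. For problems the
solution is $I$.

The axiom for $\por$ is also solved by $I$. Indeed, by the Church--Rosser
theorem a term $\beta$-equal to $\inj_ia$ determines $i$ and the
$\beta$-class of $a$, so neither depends on $X_\alpha$.

The closures of $A^*$ and $(\Pi\alpha\,A)^*$ are provably equivalent. So both
halves of the last axiom are solved by terms of the form
$\lambda a.r_\sigma$. Bernays' rule holds by predicate logic, with the
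solution unchanged.

Now take a clean theorem of $\HCB$ without $\Pi$, and an interpretation in
the sense of \S\ref{sec:sem}. Substitute $\{u:\hat\alpha(u)\}$ for each
$X_\alpha$. No problem variable occurs under $\bang$, so the result is
provably equivalent to the translation of \S\ref{sec:sem}. Thus the formula
is $\lI$-valid for this theory $T$, and by Theorem~\ref{th:main} it is
derivable in $\HCI$.
\end{proof}

\end{document}
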